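\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{stabilitythm}{Stability Theorem~\ref{stability_theorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\scl}{\textnormal{scl}}
\newcommand{\rot}{\textnormal{rot}}
\newcommand{\PSL}{\textnormal{PSL}}

\begin{document}

\title{Immersed surfaces from products of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Louwsma showed that if a hyperbolic element of $\PSL(2,\Z)$ is
multiplied by a high enough power of a parabolic, the resulting geodesic in the
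modular orbifold virtually bounds an immersed surface. We give a short,
self-contained proof with a smaller bound on the power. An explicit identity
writes the product in terms of rotations, and the surface is a finite cover of
the convex core of the group which these rotations generate.
\end{abstract}

\maketitle

\section{Introduction}

A closed geodesic $\gamma$ on an oriented hyperbolic orbifold {\em virtually
bounds an immersed surface} if some compact oriented surface with nonempty
boundary immerses in the orbifold, preserving orientation, in such a way that
each boundary component covers $\gamma$ with positive degree. Calegari
\cite{Calegari_faces} tied this property to stable commutator length: on a
surface with boundary, it singles out the null-homologous geodesics for which
the rotation quasimorphism is extremal. He conjectured that on a once-punctured
torus every null-homologous class acquires the property when it is multiplied by
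a large power of the boundary loop.

Calegari and Louwsma \cite[Theorem~3.1]{Calegari_Louwsma} proved the
corresponding statement for the modular orbifold $\M$. This paper gives a
simpler proof of their theorem, in the following form. Here $R$ and $L$ are the
usual parabolic generators of $\PSL(2,\Z)$.

\begin{stabilitythm}
Suppose that a positive word $X$, with $r$ letters $R$ and $\ell$ letters $L$,
represents a hyperbolic element of $\PSL(2,\Z)$. If $n\ge 2r+\ell$, then the
geodesic of $R^nX$ virtually bounds an immersed surface in $\M$.
\end{stabilitythm}

The original proof, which also appears in Louwsma's thesis \cite{Louwsma}, starts
from the geodesic. It cuts the geodesic into arcs, lifts them with prescribed
spacing, and glues the regions they bound into a partial surface. The remaining
boundary is encoded by cyclic words and removed by a calculus of moves, which
ends in a case analysis. Walker \cite{Walker} later developed a theory of cyclic
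fatgraphs, with a combinatorial certificate for immersions. With it he proved
Calegari's conjecture and extended the theorem to other orbifolds with one cusp
(in genus zero, for exponents in an arithmetic progression).

We construct a subgroup instead, and nothing has to be cut or glued. An identity
expresses $XR^n$ as a product of rotations of orders $2$ and $3$ which push the
point $\infty$ along the real line from left to right. Ping-pong shows that the
axis of any such product bounds the convex core of the group generated by the
factors. These two observations are the whole proof.

The use of cone points of orders $2$ and $3$, removed at the end by a finite
cover, comes from \cite{Calegari_Louwsma}. The polygon that appears below is an
infinite-area relative of Kulkarni's special polygons \cite{Kulkarni}, whose even
and odd sides are paired by the same two kinds of rotation. Our treatment of it
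is classical, using Klein's ping-pong argument, the Nielsen region, and the idea
behind Poincar\'e's polygon theorem (see \cite{Beardon} for background); we
nevertheless give the details. The contribution of this paper is the
factorization, and the observation that it suffices.

\medskip

Conventions are fixed in \S~\ref{background_section}, and
\S~\ref{proof_section} contains the proof. In \S~\ref{generalize_section} the
same method recovers the theorem of Calegari and Louwsma for
$(2,p,\infty)$-orbifolds.

\section{Background}\label{background_section}

\subsection{The modular group}

The group $\Gamma=\PSL(2,\Z)$ acts on the upper half-plane $\HH^2$ with quotient
$\M$. Its congruence subgroup $\Gamma(2)$ is torsion-free of index $6$. Put
$$R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
In $\Gamma$ one has
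\begin{equation}\label{relations}
S^2=1,\qquad R=LSL,\qquad R=SL^{-1}S.
\end{equation}
A positive word in $R$ and $L$ is a matrix with non-negative entries, so it acts
on $[0,\infty]$ as a strictly increasing function. It sends $\infty$ to a real
number if it contains an $L$, and it is hyperbolic exactly when it contains both
letters.

\subsection{Geodesics and orientations}

The axis $A$ of a hyperbolic element $g$ is directed towards the attracting fixed
point. The {\em geodesic of $g$} is the map $A/\langle g\rangle\to\M$; it depends
only on the conjugacy class of $g$. A map from a surface to $\M$ is an
{\em immersion} if it lifts locally to an immersion into $\HH^2$.

The theorem presupposes the orientation of $\M$ for which $R$ is the positively
oriented boundary of the compact part left when the cusp is cut off. Now $R$
moves along a horizontal horocycle from left to right, with the cusp above. So in
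the usual picture of $\HH^2$, an oriented surface lies to the {\em right} of its
boundary.

\subsection{Turns}

\begin{definition}
A {\em turn} is a clockwise rotation of $\HH^2$ through an angle $2\pi/p$, where
$p\ge2$ is an integer. It is a {\em half-turn} if $p=2$. A product
$t_k\cdots t_1$ of turns is {\em increasing} if the points
$x_i=t_i\cdots t_1(\infty)$ are real and satisfy $x_1<x_2<\cdots<x_k$.
\end{definition}

The element $S$ is a half-turn. The element $RS\colon z\mapsto 1-1/z$ fixes
$e^{\pi i/3}$ with derivative $e^{-2\pi i/3}$, so it is a turn of order $3$. All
conjugates of $S$ and $RS$ in $\Gamma$, such as $SR$, are therefore turns.

\section{Proof of theorem}\label{proof_section}

\begin{theorem}[Stability theorem]\label{stability_theorem}
Suppose that a positive word $X$, with $r$ letters $R$ and $\ell$ letters $L$,
represents a hyperbolic element of $\PSL(2,\Z)$. If $n\ge 2r+\ell$, then the
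geodesic of $R^nX$ virtually bounds an immersed surface in $\M$.
\end{theorem}

Since $R^nX$ is hyperbolic and conjugate to $XR^n$, the theorem is immediate from
Lemmas~\ref{factor_lemma} and~\ref{surface_lemma} below.

\subsection{Words and turns}

\begin{lemma}\label{factor_lemma}
For $X$ and $n$ as in the theorem, $XR^n$ is an increasing product of at least
three turns in $\Gamma$.
\end{lemma}

\begin{proof}
Write $N=2r+\ell$. We first show, by induction on length, that every positive
word $X$ has the form
\begin{equation}\label{half_turns}
X=s_r\cdots s_1L^N,\qquad 0<s_1(0)<s_2s_1(0)<\cdots<s_r\cdots s_1(0),
\end{equation}
where the $s_i$ are half-turns in $\Gamma$. Note that the last point in this list
is $X(0)$, because $L$ fixes $0$. The empty word has this form, and appending an
$L$ only raises $N$ by $1$. To append an $R$, use \eqref{relations} to write
$$XR=XLSL=s\,XL^2,\qquad\text{where } s=(XL)S(XL)^{-1}.$$
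This raises $N$ by $2$, and adds the half-turn $s$ and the point
$XR(0)=X(1)>X(0)$. So \eqref{half_turns} holds.

Now let $X$ and $n$ be as in the theorem. Replacing $(X,n)$ by $(XR,n-1)$ leaves
$XR^n$ unchanged and lowers $n-N$ by $3$. We may therefore assume that $n=a+N+b$
with $a,b\in\{0,1\}$. By \eqref{relations} and \eqref{half_turns},
\begin{equation}\label{identity}
XR^n=XR^aS\,L^{-N}\,SR^b=(XR^aSX^{-1})\;s_r\cdots s_1\;(SR^b).
\end{equation}
The right side is a product of $r+2\ge3$ turns. The turn $SR^b$ takes $\infty$ to
$0$, the $s_i$ carry $0$ up to $X(0)$, and $XR^aSX^{-1}$ takes $X(0)$ to the
larger real number $X(\infty)$. So the product is increasing.
\end{proof}

\begin{example}[$R^7L^2RL$, the factorization]
This is the running example of \cite{Calegari_Louwsma}. We have $X=L^2RL$, $N=5$
and $a=b=1$, and \eqref{identity} reads
$$XR^7=\begin{pmatrix}2&15\\5&38\end{pmatrix}
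=\begin{pmatrix}19&-7\\49&-18\end{pmatrix}
\begin{pmatrix}3&-1\\10&-3\end{pmatrix}
\begin{pmatrix}0&-1\\1&1\end{pmatrix}.$$
The factors have orders $3,2,3$, and they send
$\infty\mapsto0\mapsto\frac13\mapsto\frac25$.
\end{example}

\subsection{Turns and surfaces}

\begin{lemma}\label{surface_lemma}
If a hyperbolic element $g=t_k\cdots t_1$ is an increasing product of $k\ge3$
turns in $\Gamma$, then its geodesic virtually bounds an immersed surface.
\end{lemma}

\begin{proof}
Let $H=\langle t_1,\dots,t_k\rangle$. The points $x_0=-\infty$ and
$x_i=t_i\cdots t_1(\infty)$ divide the circle $\partial\HH^2$ into the open arcs
$I_i=(x_{i-1},x_i)$ and $J=(x_k,\infty)$. The turn $t_i$ rotates the ray from its
center to $x_{i-1}$ onto the ray to $x_i$. Let $W_i$ be the closed sector swept
out. It is a convex fundamental domain for $\langle t_i\rangle$, and since the
rotation is clockwise, its ideal boundary is the complement of $I_i$.

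\smallskip
{\em Step 1: ping-pong.}
Every nontrivial power of $t_i$ moves the interior of $W_i$ off $W_i$, so it maps
$J$, and each $I_j$ with $j\ne i$, into $I_i$. A nonempty reduced word in the
groups $\langle t_i\rangle$ therefore maps $J$ into some $I_i$. Hence $H$ is the
free product of these groups, and the arcs $hJ$ for $h\in H$ are pairwise
disjoint.

Since $g(\infty)=x_k$, the arcs $g^mJ$ for $m\in\Z$ lie end to end. Together with
their endpoints they fill an open arc $\Omega\ni\infty$ joining the fixed points
of $g$. Let $D$ be the open half-plane between $\Omega$ and the axis $A$ of $g$.
The points $g(\infty),g^2(\infty),\dots$ decrease to the attracting fixed point,
so $A$ is a semicircle directed from left to right, and $D$ lies above it, on its
left. If $h\Omega$ meets $\Omega$ for some $h\in H$, then some $hg^mJ$ meets some
$g^{m'}J$, and so $h\in\langle g\rangle$. Thus the half-planes $hD$, one for each
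coset $h\langle g\rangle$, are pairwise disjoint.

\smallskip
{\em Step 2: the convex set.}
Put $C=\HH^2-HD$. The half-planes $D$, $t_1D$, $t_2D$ are distinct, because every
nontrivial power of $g$ has length at least $3$ in the free product. So no two of
the $hD$ are complementary, and hence their boundaries $hA$ are disjoint. These
boundaries are locally finite, being lifts of a closed geodesic. Therefore $C$ is
a closed, convex, $H$-invariant surface. It is bounded by the geodesics $hA$, and
lies to the right of each.

\smallskip
{\em Step 3: compactness.}
Put $F=W_1\cap\dots\cap W_k$. Since $W_i$ is convex, its complement lies in the
closed half-plane spanned by $I_i$, and these $k$ half-planes are disjoint. So
$F$ is a convex polygon which agrees with $W_i$ near $\partial W_i$. Its
translates under $\langle t_i\rangle$ thus cover a neighborhood of
$\partial W_i$, and it follows that $HF$ is open.

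The ideal points of $F$ are the $x_i$ and the points of $J$. All of them lie in
$H\Omega$, so $F\cap C$ is compact. It is nonempty, since $F$ is connected and
meets both $D$ and $t_1D$. The set $H(F\cap C)=HF\cap C$ is then open in $C$, and
it is closed because $H$ is discrete. As $C$ is connected, $H(F\cap C)=C$. So
$C/H$ is compact.

\smallskip
{\em Step 4: the surface.}
The subgroup $H_0=H\cap\Gamma(2)$ is torsion-free and has finite index in $H$.
Hence $\Sigma=C/H_0$ is a compact surface, and the inclusion $C\subset\HH^2$
descends to an orientation-preserving immersion $\Sigma\to\M$. Each component of
$\partial\Sigma$ is the quotient of some $hA$ by a finite index subgroup of
$h\langle g\rangle h^{-1}$, so it covers $A/\langle g\rangle$. The degree is
positive because $C$ lies to the right of $hA$.
\end{proof}

This proves Theorem~\ref{stability_theorem}.

\begin{example}[$R^7L^2RL$, the surface]
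The polygon $F$ has ideal vertices $-\infty,0,\frac13,\frac25$, alternating with
the centers $(-1+i\sqrt3)/2$, $(3+i)/10$ and $(37+i\sqrt3)/98$. The axis $A$ has
endpoints $(-18\pm\sqrt{399})/5$. The quotient $C/H$ is a disk with cone points
of orders $3,2,3$. The same orders are found by gluing in
\cite[\S~3.2]{Calegari_Louwsma}.
\end{example}

\begin{remark}
If $X$ begins and ends with $L$ and has $m$ blocks of $L$'s, the proof in
\cite{Calegari_Louwsma} assumes $n\ge3(r+\ell)+11m+3$. Our bound $2r+\ell$ equals
$5$ for $X=LRL^2$. According to the computations in
\cite[\S~5.2]{Calegari_Louwsma}, the rotation quasimorphism is not extremal for
$R^4LRL^2$, so the geodesic of that word does not virtually bound. Granting those
computations, $2r+\ell$ cannot be replaced by $2r+\ell-1$ in the theorem.
\end{remark}

\section{Generalizations}\label{generalize_section}

The points $x_i$ in Lemma~\ref{factor_lemma} form a path in the Farey graph from
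$\infty$ to $X(\infty)$. Working with such paths directly gives a proof of
\cite[Theorem~4.1]{Calegari_Louwsma} as well.

Fix $p\ge3$, and now let $R(z)=z+2\cos(\pi/p)$. The Hecke group
$G_p=\langle R,S\rangle$ is the fundamental group of the $(2,p,\infty)$-orbifold,
which we orient as before. The stabilizer of $\infty$ is $\langle R\rangle$, and
$U=RS$ is a turn of order $p$. The translates of the ideal polygon with vertices
$$0<U^{p-1}(0)<\cdots<U^2(0)<U(0)=\infty$$
tile $\HH^2$, and every directed edge of the tiling runs from $w(0)$ to
$w(\infty)$ for some $w\in G_p$.

\begin{theorem}[$(2,p,\infty)$-stability]
Fix $v\in G_p$. If $n$ is large enough and $R^nv$ is hyperbolic, then the
geodesic of $R^nv$ virtually bounds an immersed surface in $\HH^2/G_p$.
\end{theorem}

\begin{proof}
Lemma~\ref{surface_lemma} holds for $G_p\cong\Z/2\Z*\Z/p\Z$, with the commutator
subgroup in place of $\Gamma(2)$. We may assume that $v\notin\langle R\rangle$,
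so that $v(\infty)$ is real. Take an ideal polygon made of finitely many tiles,
with $\infty$ and $v(\infty)$ among its vertices. Its boundary contains an edge
path $-\infty=x_0<x_1<\cdots<x_k=v(\infty)$.

Choose $w_i\in G_p$ with $w_i(0)=x_{i-1}$ and $w_i(\infty)=x_i$. For integers
$e_i$, put $t_i=w_iR^{e_i}Sw_i^{-1}$. The elements $Sw_1^{-1}$,
$Sw_i^{-1}w_{i-1}$ and $v^{-1}w_k$ fix $\infty$, so they are powers of $R$.
Therefore
$$t_k\cdots t_1=vR^{m+e_1+\cdots+e_k},$$
where $m$ depends only on the path. When every $e_i$ is $0$ or $1$, this is an
increasing product of turns. We obtain in this way every $vR^n$ with
$m\le n\le m+k$.

Now replace one edge of the path by the other $p-1$ sides of the tile beneath it
(or to its left, if the edge is vertical). The path is still increasing. The
identity
$$(USU^{-1})(U^2SU^{-2})\cdots(U^{p-1}SU^{1-p})=(US)^{p-1}U=R^pS$$
shows that the half-turns about the new edges multiply to the old $t_i$ with
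$e_i=p$. So $m$ grows by $p$, while $k$ grows by $p-1$. As this step is repeated,
the intervals $[m,m+k]$ with $k\ge p$ cover all sufficiently large integers, and
Lemma~\ref{surface_lemma} applies.
\end{proof}

The method depends on having rotations available, and we make no claim about the
orbifolds of positive genus treated in \cite{Walker}.

\begin{thebibliography}{9}
\bibitem{Beardon}
  A. Beardon,
  \emph{The geometry of discrete groups},
  Graduate Texts in Mathematics {\bf 91}, Springer, New York, 1983
\bibitem{Calegari_faces}
  D. Calegari,
  \emph{Faces of the scl norm ball},
  Geom. Topol. {\bf 13} (2009), no. 3, 1313--1336
\bibitem{Calegari_Louwsma}
  D. Calegari and J. Louwsma,
  \emph{Immersed surfaces in the modular orbifold},
  Proc. Amer. Math. Soc. {\bf 139} (2011), no. 7, 2295--2308; arXiv:1003.1532
\bibitem{Kulkarni}
  R. Kulkarni,
  \emph{An arithmetic-geometric method in the study of the subgroups of the
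  modular group},
  Amer. J. Math. {\bf 113} (1991), no. 6, 1053--1133
\bibitem{Louwsma}
  J. Louwsma,
  \emph{Extremality of the rotation quasimorphism on the modular group},
  Ph.D. thesis, California Institute of Technology, 2011
\bibitem{Walker}
  A. Walker,
  \emph{Stable immersions in orbifolds},
  arXiv:1312.2862
\end{thebibliography}

\end{document}
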